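\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand\cO{{\mathcal O}}
\newcommand\bQ{{\mathbf{Q}}}
\newcommand\bZ{{\mathbf{Z}}}
\newcommand\bC{{\mathbf{C}}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\SL{{\mathrm{SL}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Hom}{Hom}

\title[On the degrees of representation growth]{On the degrees of representation growth of $p$-adic and arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

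\begin{document}

\begin{abstract}
We show that, for every prime $p$, every rational number $\alpha\ge 1$ is the abscissa of convergence of the representation zeta function of a compact $p$-adic analytic group. By a theorem of Jaikin-Zapirain, no other real number $\ge 1$ occurs. We also show that every rational number $\alpha\ge 24$ is the abscissa of a finitely generated linear group, which can be taken to be $S$-arithmetic with the congruence subgroup property. Small values behave differently: the only positive abscissas below $1/15$ of compact $p$-adic analytic groups are of the form $2/d$ with $d$ an integer.
\end{abstract}
\maketitle

\section{Introduction}

Our main result is the following.

\begin{thrm}\label{thrmMain}
Let $p$ be a prime. A real number $\alpha\ge 1$ is the degree of representation growth of a compact $p$-adic analytic group if and only if it is rational.
\end{thrm}

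The ``only if'' part is a theorem of Jaikin-Zapirain \cite{J}. It leaves the inverse problem of deciding which rational numbers occur. Theorem \ref{thrmMain} solves this problem on the half-line $[1,\infty)$.

We recall the terminology. Write $r_n(G)$ for the number of $n$-dimensional irreducible complex representations of a group $G$, counted up to isomorphism and required to be continuous if $G$ is profinite. The {\it degree of representation growth} $\alpha(G)$ is the abscissa of convergence of the {\it representation zeta function}
$$
\zeta_G(s)=\sum_{n\ge 1}r_n(G)n^{-s}.
$$
When the sum has infinitely many terms, $\alpha(G)$ is the infimum of the exponents $a$ for which $r_1(G)+\dots+r_N(G)=O(N^a)$.

Few degrees of $p$-adic analytic groups have been computed. The principal ones are
$$
\begin{array}{lll}
2/d & \text{for $\SL_1(D)$, with $D$ a division algebra of degree $d\ge 2$,} & \text{\cite{LL},}\\
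1,\ 2/3,\ 1/2 & \text{for $\SL_d(\bZ_p)$, with $d=2,3,4$ and $p>3$,} & \text{\cite{J,AKOV13,Z},}\\
\max\{\frac{m+1}2,\frac{2m}3\} & \text{for $\SL_2(\bZ_p)\ltimes(\bZ_p^2)^m$, with $p>2$,} & \text{\cite{PP},}\\
\max\{\frac32,m\} & \text{for $\SL_2(\bZ_p)\ltimes(\mathrm{Sym}^2\bZ_p^2)^m$, with $p>2$,} & \text{\cite{PP}.}
\end{array}
$$
For semi-simple groups the degrees are bounded, by Aizenbud and Avni \cite{AA}. The last two lines, due to Petschick and Piccolo, are the first examples with unbounded degree. All the values $\ge1$ in the list lie in $\frac16\bZ$, and we know of no earlier result showing that the degrees are dense in any interval.

The inverse problem has been solved in other settings. Kassabov and Nikolov \cite{KN} obtained arbitrary positive real degrees from infinite products of alternating groups; see \cite{KPS} for products of more general finite quasi-simple groups. Snocken \cite{Sn} obtained all positive rational numbers for nilpotent groups, where one counts representations up to twists by characters. These constructions do not give linear groups with prescribed $\alpha(G)$. For those we prove:

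\begin{thrm}\label{thrmLin}
Every rational number $\alpha\ge 24$ is the degree of representation growth of a finitely generated linear group. The group can be taken of the form
$$\SL_2(\bZ[1/6])^t\ltimes\bZ[1/6]^w.$$
\end{thrm}

These groups are $S$-arithmetic, and they inherit the congruence subgroup property from $\SL_2(\bZ[1/6])$. For comparison, the degree of an arithmetic subgroup with this property in a simple group over a number field is rational by Avni \cite{Av}, and depends only on the root system by \cite{AKOV16}.

Some lower bound on $\alpha$ is needed in Theorem \ref{thrmMain}. We deduce this from results of Larsen and Lubotzky \cite{LL} on simple groups:

\begin{prop}\label{propGap}
The numbers in $(0,1/15)$ which are degrees of representation growth of compact $p$-adic analytic groups are exactly the numbers $2/d$, with $d>30$ an integer.
\end{prop}

We do not determine which rational numbers in the remaining interval $[1/15,1)$ occur. We have not tried to optimize the constant $24$.

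Our groups are attached to weighted graphs. We put a simple group at each vertex other than a root, and at each edge a module for the groups at its ends. As in \cite{PP}, Mackey theory expresses the zeta function of the semi-direct product through the stabilizers of characters. The indices of the stabilizers are controlled by spanning trees, and the degree turns out to be a multiple of the density of the graph, provided that no subgraph is denser. Balanced graphs of prescribed rational density are familiar in combinatorics \cite{RV}, and ours are close to the rooted trees used by Bukh and Conlon \cite{BC} to realize rational Tur\'an exponents. To reach degrees near $1$, we need the zeta functions of the stabilizers to grow at most linearly with their index. This follows from a bound for the volumes of certain $p$-adic sets.

The variable $s$ is always real and non-negative. The letters $C$ and $\kappa$ denote positive constants, which may change from line to line.

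\section{Reduction to stabilizers and weighted graphs}\label{secRed}

If $K$ is an open subgroup of a profinite group $G$, then induction and restriction give
\begin{equation}\label{eqIndex}
[G:K]^{-1-s}\,\zeta_K(s)\le\zeta_G(s)\le[G:K]\,\zeta_K(s),
\end{equation}
cf.\ \cite[Lemma 2.2]{LM}. By Clifford theory, the second inequality also holds for a normal subgroup of finite index in a discrete group. It follows from \eqref{eqIndex} that the degree of a compact $p$-adic analytic group depends only on its Lie algebra. The degree cannot increase when the Lie algebra is replaced by a quotient.

Let $G=H\ltimes W$ with $W$ abelian. For a character $\eta$ of $W$, let $H_\eta$ be its stabilizer in $H$. The finite-dimensional irreducible representations of $G$ are induced from the representations $\rho\otimes\eta$ of $H_\eta\ltimes W$. Here $\eta$ runs over representatives of the finite orbits of characters, and $\rho$ over the finite-dimensional irreducible representations of $H_\eta$. Thus
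\begin{equation}\label{eqMackey}
\zeta_G(s)=\sum_\eta\,[H:H_\eta]^{-s-1}\,\zeta_{H_\eta}(s),
\end{equation}
where the sum is over all characters with finite orbit.

\begin{lemma}\label{lemLower}
Let $G$ be a compact $p$-adic analytic group. Suppose that its Lie algebra has a quotient $\fs\ltimes V$, with $\fs\neq0$ semi-simple and $V$ an $\fs$-module. Then $\alpha(G)\ge\dim V/\dim\fs$.
\end{lemma}
\begin{proof}
We may assume that $G=H\ltimes W$, where $W$ is a lattice in $V$, and $H$ is a uniform pro-$p$ group with Lie algebra $\fs$ acting trivially on $W/p^2W$. Put $h=\dim\fs$ and $w=\dim V$. The subgroup $H^{p^k}\ltimes W$ has index $p^{kh}$. It maps onto the abelian group $H^{p^k}/H^{p^{2k}}\times W/p^kW$, of order $p^{k(h+w)}$. By \eqref{eqIndex}, $\zeta_G(s)\ge p^{k(w-hs)}$ for every $k$. So $\zeta_G(s)$ diverges for $s<w/h$.
\end{proof}

Both theorems use the same graph. For $t\ge2$, the {\it fan} has vertices $0,1,\dots,t$. Its edge set $E$ consists of the {\it spokes} $\{0,i\}$, for $1\le i\le t$, and the {\it rim edges} $\{i,i+1\}$, for $1\le i<t$. We identify a subset $F\subset E$ with the subgraph formed by its edges and their ends. We write $\rk F$ for the number of edges in a maximal forest in $F$. If the edges carry weights $w_e$, we put $w(F)=\sum_{e\in F}w_e$.

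\begin{lemma}\label{lemFan}
Let $b>\epsilon\ge0$ be integers, and let $\beta\ge b$ be rational. For some $t\ge2$ the fan has integer weights, equal to $b$ on the rim edges and at least $\lfloor\beta-b\rfloor$ on the spokes, such that
$$
w(F)\le\beta\rk F-\epsilon
$$
for every non-empty connected $F\subset E$ containing the vertex $0$, with equality for $F=E$.
\end{lemma}
\begin{proof}
Put $\gamma=\beta-b$, and choose $t\ge2$ with $t\gamma\in\bZ$. Give the spoke $\{0,i\}$ the weight $a_i$, where
$$
a_1=\lfloor\gamma\rfloor+b-\epsilon,\qquad a_i=\lfloor i\gamma\rfloor-\lfloor(i-1)\gamma\rfloor\quad(i\ge2).
$$
Then $w(E)=t\gamma+b-\epsilon+b(t-1)=\beta t-\epsilon$.

For every interval $I\subset\{1,\dots,t\}$ we have $\sum_{i\in I}a_i\le\gamma|I|+b-\epsilon$. This is clear if $1\in I$. Otherwise the sum is less than $\gamma|I|+1$, and $b-\epsilon\ge 1$. So the edges with both ends in $I\cup\{0\}$ have total weight at most $\beta|I|-\epsilon$. Now $F$ has $\rk F$ non-zero vertices. Split them into maximal intervals and add the resulting inequalities.
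\end{proof}

For a function $x:E\to\bZ_{\ge0}$, put
$$
E_k=\{e\in E\mid x_e\ge k\},\qquad \tau(x)=\sum_{k\ge1}\rk E_k.
$$

\begin{lemma}\label{lemTree}
Let $H_0$ be a profinite group. For each $e\in E$, let $H_0^t$ act continuously on a discrete set $Y_e$, through the factors indexed by the non-zero ends of $e$. Let $\eta=(\eta_e)\in\prod_e Y_e$. Suppose that, for every $e$ and every non-zero end $i$ of $e$, the orbit of $\eta_e$ under the $i$-th factor has at least $\kappa p^{x_e}$ elements. Then the orbit of $\eta$ has at least $\kappa^tp^{\tau(x)}$ elements.
\end{lemma}
\begin{proof}
By successively extending maximal forests in the nested sets $E_k$, we obtain a spanning tree $T$ with $\sum_{e\in T}x_e=\tau(x)$. Choose the coordinates $g_i$ of an element of the stabilizer of $\eta$ one at a time, moving away from $0$ along $T$. If the vertex $i$ is reached by the edge $e$, then the condition that $\eta_e$ be fixed confines $g_i$ to one coset of the stabilizer of $\eta_e$ in the $i$-th factor. By Fubini's theorem, the stabilizer of $\eta$ has Haar measure at most $\prod_{e\in T}\kappa^{-1}p^{-x_e}$.
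\end{proof}

\section{Proof of Theorem \ref{thrmMain}}\label{secMain}

Let $d$ be a prime, and let $D$ be a central division algebra of degree $d$ over $\bQ_p$. Let $|\cdot|$ be the absolute value of $D$, with $|p|=p^{-1}$, and let $\cO$ be its valuation ring. Let $\fs\subset D$ be the Lie algebra of elements of reduced trace zero, and put
$$
n=\dim\fs=d^2-1,\qquad\fh_0=\fs\cap p^2\cO,\qquad H_0=\exp(\fh_0).
$$
The exponential series defines an isometry from $\fh_0$ onto $H_0$, and $H_0$ is an open uniform subgroup of $\SL_1(D)$. We will prove the following bound in Section \ref{secBdd}.

\begin{thrm}\label{thrmTec}
Let $t\ge1$ and $s>4/d$. There is a constant $C$ such that, for all positive real numbers $r_i$ and $r_i'$, the open subgroup
$$
U=\{g\in H_0^t\mid |g_i-1|\le r_i\text{ for }i\le t,\ \ |g_i-g_{i+1}|\le r'_i\text{ for }i<t\}
$$
satisfies $\zeta_U(s)\le C\,[H_0^t:U]$.
\end{thrm}

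\begin{proof}[Proof of Theorem \ref{thrmMain}]
A finite degree is rational by \cite{J}, applied to an open uniform subgroup. The value $1$ is attained by $\SL_1(D)$ with $d=2$, by \cite[Theorem 7.1]{LL}. So let $\alpha>1$ be rational. Choose a prime $d\ge5$ so large that
$$
\beta:=\alpha n/d^2\ge1.
$$
Take the weighted fan of Lemma \ref{lemFan} with $b=1$ and $\epsilon=0$. A connected $F$ avoiding the vertex $0$ has $w(F)=\rk F$. Adding over connected components, we get
\begin{equation}\label{eqBal}
w(F)\le\beta\rk F\quad\text{for all }F\subset E,\qquad w(E)=\beta t.
\end{equation}

Put $H=H_0^t$ and $Y_e=(D/\cO)^{w_e}$. An element $g\in H$ acts on $Y_e$ by $y\mapsto g_iy$ if $e=\{0,i\}$, and by $y\mapsto g_iyg_{i+1}^{-1}$ if $e$ is the rim edge $\{i,i+1\}$. Let $W$ be the Pontryagin dual of $\prod_eY_e$, and let
$$
G=H\ltimes W.
$$
The $\bZ_p$-module $W$ is free of rank $d^2\beta t$, and $\dim H=nt$. Hence $\alpha(G)\ge\alpha$ by Lemma \ref{lemLower}.

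Let $s>\alpha$, so that also $s>4/d$. We claim that the stabilizer of any $\eta\in\prod_eY_e$ is conjugate, under $(D^\times)^t$, to a group as in Theorem \ref{thrmTec}. A spoke imposes a condition of the form $|g_i-1|\le r_i$, and this is invariant under conjugation. Represent the component of $\eta$ on the rim edge $\{i,i+1\}$ by some $y_i\in D^\times$. It is fixed by $g$ if and only if
$$
|g_i-y_ig_{i+1}y_i^{-1}|\le|y_i|^{-1}.
$$
The claim follows on conjugating the $i$-th coordinate by $y_1\cdots y_{i-1}$. Since $D^\times$ normalizes $H_0$, Theorem \ref{thrmTec} and \eqref{eqMackey} give
$$
\zeta_G(s)\le C\sum_\eta\,[H:H_\eta]^{-s}.
$$

Let $p^{x_e}$ be the order of $\eta_e$; in particular $x_e=0$ if $w_e=0$. If $x_e\ge 1$, then some coordinate of $\eta_e$ has a representative of absolute value greater than $p^{x_e-1}$. So the stabilizer of $\eta_e$ in the factor at a non-zero end of $e$ lies in $1+p^{x_e-1}\cO$. In all cases this stabilizer has index at least $p^{n(x_e-3)}$. By Lemma \ref{lemTree}, $[H:H_\eta]\ge\kappa p^{n\tau(x)}$. By \eqref{eqBal},
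$$
\beta\tau(x)\ge\sum_{k\ge1}w(E_k)=\sum_ew_ex_e.
$$
There are at most $p^{d^2w_ex}$ elements of order $p^x$ in $Y_e$. Therefore
$$
\zeta_G(s)\le C\prod_{e:\,w_e>0}\ \sum_{x\ge0}p^{(d^2-ns/\beta)w_ex}.
$$
This is finite, because $ns/\beta>d^2$. Thus $\alpha(G)=\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thrmLin}}\label{secLin}

Put $A=\bZ[1/6]$ and $\Lambda=\SL_2(A)$. In this section $p$ runs over the primes $\ge5$, and constants do not depend on $p$. For $N$ prime to $6$, let $\Lambda(N)$ be the principal congruence subgroup of level $N$. Let $K_j$ be the principal congruence subgroup of level $p^j$ in $K_0=\SL_2(\bZ_p)$.

We use three known facts. First, by Serre \cite{Se}, $\Lambda$ has the congruence subgroup property and its pro-algebraic completion is $\SL_2(\bC)\times\prod_p\SL_2(\bZ_p)$. So the zeta functions of $\Lambda$ and $\Lambda(N)$ are the products of those of $\SL_2(\bC)$ and of their closures in the groups $\SL_2(\bZ_p)$; see \cite[Section 4]{LL}. Second, $\alpha(\Lambda)=2$ by \cite[Section 10]{LL}. Third, by \cite[Theorem 1.2]{AKOV12},
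$$
\zeta_{K_j}(s)=p^{3j}\,\frac{1-p^{-2-s}}{1-p^{1-s}}\qquad(j\ge1).
$$
Together these give
\begin{equation}\label{eqCong}
\zeta_{\Lambda(N)}(s)\le\zeta_\Lambda(s)\,N^3\prod_{p\mid N}2<\infty\qquad(s>2).
\end{equation}

Let $\alpha\ge24$ be rational. Take the weighted fan of Lemma \ref{lemFan} with $\beta=3\alpha$, $b=32$ and $\epsilon=1$. Its spokes have weight at least $40$. Let $v(F)$ be the number of non-zero vertices of $F$, so that $v(F)-\rk F$ is the number of components of $F$ which avoid $0$. Such a component $F'$ satisfies $w(F')+7=32\rk F'+7\le3\alpha\rk F'$. Adding over components, we get
\begin{equation}\label{eqBal2}
w(F)+6\,(v(F)-\rk F)+1\le3\alpha\rk F\quad(\emptyset\neq F\subset E),\qquad w(E)+1=3\alpha t.
\end{equation}

We attach to each edge a free $A$-module $M_e$ of rank $w_e$, with an action of $H=\Lambda^t$. Let $V=A^2$ be the standard module of $\Lambda$.
\begin{itemize}
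\item For a rim edge $\{i,i+1\}$, let $M_e$ consist of $8$-tuples of $2\times2$ matrices, with the action $y\mapsto g_iyg_{i+1}^{-1}$. As a module for either end it is isomorphic to $V^{m_e}$, with $m_e=16$.
\item For a spoke $\{0,i\}$, let $M_e$ be the module $V^{m_e}$ or $V^{m_e}\oplus\fsl_2(A)$ of the $i$-th factor, according as $w_e=2m_e$ or $w_e=2m_e+3$. Here $m_e\ge19$.
\end{itemize}
In every case
\begin{equation}\label{eqSlack}
m_e-1-w_e/3\ge13/3.
\end{equation}
Put $M=\bigoplus_eM_e$, $W=\Hom_A(M,A)$ and $\Gamma=H\ltimes W$. The group $\Lambda$ is finitely generated, and the self-dual modules $V$ and $\fsl_2(A)$ are cyclic over $\bZ[\Lambda]$. So $\Gamma$ is a finitely generated linear group. We will show that $\alpha(\Gamma)=\alpha$.

A subgroup of finite index in $H$ is Zariski dense in $\SL_2^t$. Its module of coinvariants in $W$ is therefore a finitely generated torsion $A$-module, and hence finite. So the characters of $W$ with finite orbit are those of finite order, and the sum \eqref{eqMackey} runs over
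$$
\eta=(\eta_p)\in M\otimes\bQ/A=\bigoplus_pM\otimes\bQ_p/\bZ_p.
$$

Let $y\in M_e\otimes\bQ_p/\bZ_p$ have order $p^c$, and fix a non-zero end of $e$. The components of $y$ in the $m_e$ copies of $V$ for this end generate a subgroup of $(\bQ_p/\bZ_p)^2$. It is isomorphic to $\bZ/p^{j'}\oplus\bZ/p^{j}$, with $j\le j'\le c$. Let $\delta$ be the maximum of $c-j$ over the non-zero ends of $e$. We call $(c,\delta)$ the {\it type} of $y$.

\begin{lemma}\label{lemType}
There are at most $4p^{w_ec-(m_e-1)\delta}$ elements of type $(c,\delta)$. The orbit of such an element under the group $K_0$ at a non-zero end of $e$ has at least $\frac13p^{3c-\delta}$ elements.
\end{lemma}
\begin{proof}
Write $y=p^{-c}z$ with $z\in M_e/p^cM_e$. Suppose that $c-j=\delta$ at a given end. Then the $m_e$ components of $z$ lie, modulo $p^\delta$, in a common free cyclic submodule of $(\bZ/p^\delta)^2$. There are at most $2p^\delta$ such submodules. So this happens for a proportion at most $2p^{-(m_e-1)\delta}$ of all $z$. As there are at most two ends, the first claim follows.

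Now fix any non-zero end. The stabilizer of $y$ fixes all elements of order dividing $p^j$ in $(\bQ_p/\bZ_p)^2$, so it lies in $K_j$. If $c>j$, then some component $u$ of $z$, in $V$ or in $\fsl_2$, is non-zero modulo $p$. The map $X\mapsto Xu$ on $\fsl_2(\bZ/p)$ has rank $2$. Hence for $1\le k<c$ the group $K_k$ fixes $u$ modulo $p^k$, and moves it to $p^2$ distinct classes modulo $p^{k+1}$.

If $j\ge1$, the orbit of $y$ therefore has at least $[K_0:K_j]\,p^{2(c-j)}\ge\frac13p^{2c+j}$ elements. If $j=0<c$, the same bound holds, since the orbit of $u$ modulo $p$ has at least $(p^2-1)/2$ elements. The case $c=0$ is trivial. Finally, $2c+j\ge3c-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrmLin}]
For large $p$, at least half of the $p^{w(E)}$ characters killed by $p$ have type $(1,0)$ on every spoke. Their stabilizer is $\Lambda(p)^t$, which has index at most $p^{3t}$ and at least $p^{3t}$ one-dimensional representations. So they contribute at least $\frac12p^{w(E)-3ts}$ to \eqref{eqMackey}. At $s=\alpha$ this equals $1/(2p)$, by \eqref{eqBal2}. Hence $\zeta_\Gamma(\alpha)$ diverges.

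Now fix $s>\alpha$. Given $\eta$ and $p$, let $(c_e,\delta_e)$ be the type of the component of $\eta_p$ on $e$, and put
$$
x_e=3c_e-\delta_e,\qquad\ell_i=\max_{e\ni i}c_e\quad(1\le i\le t).
$$
Let $N_i$ be the product of the numbers $p^{\ell_i}$ over all $p$. Then $H_\eta$ contains the normal subgroup $\prod_i\Lambda(N_i)$, whose index in $H$ is at most $\prod_iN_i^3$. By \eqref{eqIndex},
$$
[H:H_\eta]^{-s-1}\zeta_{H_\eta}(s)\le[H:H_\eta]^{-s-2}\prod_iN_i^3\,\zeta_{\Lambda(N_i)}(s).
$$
By strong approximation, $[H:H_\eta]$ is the product of the sizes of the orbits of the $\eta_p$. Using \eqref{eqCong} and Lemmas \ref{lemTree} and \ref{lemType}, we obtain
\begin{equation}\label{eqEuler}
\zeta_\Gamma(s)\le\zeta_\Lambda(s)^t\prod_p\Big(1+C\sum_{(c,\delta)}p^{\theta(c,\delta)}\Big).
\end{equation}
The sum is over the families of integers $0\le\delta_e\le c_e$ with some $c_e>0$, and
$$
\theta(c,\delta)=\sum_e\big(w_ec_e-(m_e-1)\delta_e\big)+6\sum_i\ell_i-(s+2)\,\tau(x).
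$$

By \eqref{eqSlack}, the first sum in $\theta$ is at most $\frac13\sum_kw(E_k)-\frac{13}3\sum_e\delta_e$. Also $3\ell_i\le\max_{e\ni i}x_e+\sum_{e\ni i}\delta_e$, so that
$$
6\sum_i\ell_i\le2\sum_{k\ge1}v(E_k)+4\sum_e\delta_e.
$$
Hence
$$
\theta(c,\delta)\le\sum_{k\ge1}\Big(\tfrac13w(E_k)+2\,(v(E_k)-\rk E_k)-s\rk E_k\Big)-\tfrac13\sum_e\delta_e.
$$
Let $m=\max_ex_e\ge1$ be the number of non-empty sets $E_k$ with $k\ge 1$. By \eqref{eqBal2}, each of them contributes at most $-\frac13-(s-\alpha)$. Moreover $m+\sum_e\delta_e\ge3\max_ec_e\ge3$. Therefore
$$
\theta(c,\delta)\le-1-(s-\alpha)m.
$$
Since $\delta_e\le c_e\le x_e$, at most $(m+1)^{2|E|}$ families have a given value of $m$. So the factor at $p$ in \eqref{eqEuler} is $1+O(p^{-1-(s-\alpha)})$, and the product converges.
\end{proof}

\section{Proof of Proposition \ref{propGap}}\label{secGap}

Let $\mathbf G$ be an absolutely almost simple, simply connected group over a finite extension $K$ of $\bQ_p$. If $\mathbf G$ is isotropic, then the compact open subgroups of $\mathbf G(K)$ have degree at least $1/15$, by \cite[Theorem 8.1]{LL}. Otherwise $\mathbf G=\SL_1(D)$ for a central division algebra $D$ of some degree $d$ over $K$, by \cite[Theorem 6.5]{PR}, and the degree is $2/d$ by \cite[Theorem 7.1]{LL}. In particular all the numbers in the proposition occur. It remains to deal with the radical.

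\begin{lemma}\label{lemDim}
Let $\fs$ be a direct sum of Lie algebras $\fsl_1(D)$ as above, regarded as a Lie algebra over $\bQ_p$. If $V$ is a faithful $\fs$-module, then $\dim\fs\le6\dim V$.
\end{lemma}
\begin{proof}
Over an algebraic closure, $\fs$ becomes $\bigoplus_j\fsl_{d_j}$ and $V$ becomes a sum of irreducible modules $V_\lambda$. Let $J_\lambda$ be the set of factors acting non-trivially on $V_\lambda$. We first show that, for every $j$,
\begin{equation}\label{eqDim}
\sum_{\lambda:\,j\in J_\lambda}\dim V_\lambda\ge d_j^2/3.
\end{equation}
A non-trivial irreducible $\fsl_{d_j}$-module, other than the standard module and its dual, already has dimension at least $d_j^2/3$. So assume that the standard module occurs; the dual case is the same, with the opposite algebra. The $j$-th factor comes from an ideal $\fsl_1(D_j)$ of $\fs\otimes K_j$, where $D_j$ is a central division algebra of degree $d_j$ over a finite extension $K_j$ of $\bQ_p$. Consider the subspace of $V\otimes K_j$ annihilated by the kernel of the map from the enveloping algebra of $\fsl_1(D_j)$ onto $D_j$. It is non-zero, as one sees over the algebraic closure. Being a $D_j$-module, it has dimension at least $d_j^2$. This proves \eqref{eqDim}.

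Next, $\dim V_\lambda\ge\prod_{j\in J_\lambda}d_j$. Let $k=|J_\lambda|\ge 1$, and set aside one index $j\in J_\lambda$ with $d_j$ maximal. The other $k-1$ indices satisfy $d_j^2\le2^{2-k}\dim V_\lambda$, and $(k-1)2^{2-k}\le1$. Together with \eqref{eqDim}, this gives
\[
\frac13\sum_jd_j^2\le\sum_\lambda\sum_{j\in J_\lambda}\min\{\dim V_\lambda,d_j^2\}\le2\dim V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propGap}]
Let $0<\alpha(G)<1/15$, and let $\mathfrak l\ltimes\mathfrak r$ be a Levi decomposition of the Lie algebra of $G$. This Lie algebra is perfect, since $\bZ_p$ has infinitely many characters. By the results just recalled, every simple factor of $\mathfrak l$ is of the form $\fsl_1(D)$.

Suppose that $\mathfrak r\neq0$. Then $V=\mathfrak r/[\mathfrak r,\mathfrak r]$ is non-zero and $\mathfrak lV=V$. Let $\fs$ be the image of $\mathfrak l$ in $\mathrm{End}(V)$. Lemmas \ref{lemLower} and \ref{lemDim}, applied to the quotient $\fs\ltimes V$, give $\alpha(G)\ge1/6$. This is a contradiction. So $G$ is commensurable with a product of groups $\SL_1(D)$, and $\alpha(G)$ is the largest of their degrees $2/d$.
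\end{proof}

\section{Boundedness of twisted orbit integrals}\label{secBdd}

We return to the notation of Section \ref{secMain} and prove Theorem \ref{thrmTec}. The orbit method writes $\zeta_U(s)$ as an integral over the dual of $\fs^t$. We integrate over one factor at a time. The other factors contribute an alternating form over which we have no control, so we need a bound which is uniform in this form.

Let $L$ be a $\bZ_p$-lattice and $B$ an alternating $\bQ_p$-valued form on it. Call a submodule of $L$ {\it integral} if $B$ takes values in $\bZ_p$ on it, and let $P_L(B)$ be the smallest index of an integral submodule. Put $\Rad B=\{X\in L\mid B(X,L)\subset\bZ_p\}$. The finite group $L/\Rad B$ carries a non-degenerate alternating pairing with values in $\bQ_p/\bZ_p$. Hence every maximal integral submodule is its own orthogonal modulo $\bZ_p$, and has index
\begin{equation}\label{eqRad}
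P_L(B)=[L:\Rad B]^{1/2}.
\end{equation}
Taking intersections shows that
\begin{equation}\label{eqSub}
P_L(B-B')\le P_L(B)P_L(B'),\qquad P_{L'}(B)\le P_L(B)\quad\text{for }L'\subset L.
\end{equation}

For a linear form $\xi$ on a Lie algebra, put $\omega_\xi(X,Y)=\xi([X,Y])$. Let $U$ be a uniform pro-$p$ group whose Lie lattice $\fu$ spans a perfect Lie algebra, and let $\fu^*=\Hom(\fu,\bZ_p)$. The orbit method \cite[Corollary 2.13]{J}, \cite[Theorem 5.2]{GS} gives, for every $p$,
\begin{equation}\label{eqKir}
\zeta_U(s)=\sum_{\xi\in(\fu^*\otimes\bQ_p)/\fu^*}P_\fu(\omega_\xi)^{-s-2}.
\end{equation}

\begin{lemma}\label{lemExt}
Let $\pi:L\to Q$ be a surjection of lattices with kernel $N$, and let $B$ be an alternating form on $L$. There is an alternating form $B_0$ on $Q$ such that, for all alternating forms $B_1$ on $Q$,
$$
P_L(B+\pi^*B_1)\ge P_N(B)\,P_Q(B_0+B_1).
$$
\end{lemma}
\begin{proof}
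Let $I$ be a maximal $B$-integral submodule of $N$, and let $I^\perp=\{X\in L\mid B(X,I)\subset\bZ_p\}$. Then $I^\perp\cap N=I$. So $B$ modulo $\bZ_p$ descends to $I^\perp/I=\pi(I^\perp)$, which has finite index in $Q$. Lifting its matrix in a basis of $\pi(I^\perp)$, we get an alternating $\bQ_p$-valued form $B_0$ on $Q$ with $B\equiv\pi^*B_0$ modulo $\bZ_p$ on $I^\perp$.

Given $B_1$, extend $I$ to a maximal integral submodule $J\subset L$ for $B+\pi^*B_1$. Since $\pi(I)=0$, we have $J\subset I^\perp$. Hence $J\cap N=I$, and $\pi(J)$ is integral for $B_0+B_1$. The lemma follows from $[L:J]=[N:I]\,[Q:\pi(J)]$.
\end{proof}

Normalize the Haar measures on $\fs$ and $\fs^*$ so that $\fh_0$ and $\fh_0^*$ have volume $1$.

\begin{lemma}\label{lemVol}
Let $s>4/d$. There is a constant $C$ such that, for all alternating forms $B$ on $\fs$,
$$
\int_{\fs^*}P_{\fh_0}(B+\omega_\xi)^{-s-2}\,d\xi\le C.
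$$
\end{lemma}
\begin{proof}
Write $P$ for $P_{\fh_0}$. Identify $\fs^*$ with $\fs$ by the reduced trace, so that $\omega_\xi(X,Y)=\trd([\xi,X]Y)$. Since $d$ is prime, every non-zero $X\in\fs$ generates a maximal subfield of $D$. Thus $\mathrm{ad}\,X$ has rank $r=d^2-d$ on $\fs$, and its kernel has dimension $d-1$. By compactness and homogeneity, the $r$ non-zero elementary divisors of $\mathrm{ad}\,X$, with respect to the lattices $\fh_0$ and $\fh_0^*$, have absolute value at least $\kappa|X|$. This has two consequences. The first is
\begin{equation}\label{eqOne}
P(\omega_\xi)\ge\kappa|\xi|^{r/2}.
\end{equation}
The second is that, for $X\neq0$ and $R>0$,
\begin{equation}\label{eqTwo}
\vol\{\xi\mid|\xi|\le R,\ \omega_\xi(X,\cdot)\in\fh_0^*\}\le CR^{d-1}|X|^{-r}.
\end{equation}

For $T\ge1$, let $S_T=\{\xi\mid P(B+\omega_\xi)\le T\}$. If $\xi,\xi'\in S_T$, then $P(\omega_{\xi-\xi'})\le T^2$ by \eqref{eqSub}. By \eqref{eqOne}, $S_T$ lies in a ball $\Omega$ of radius $R=CT^{4/r}$. By \eqref{eqRad} and Fubini's theorem,
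$$
T^{-2}\vol(S_T)\le\int_\Omega P(B+\omega_\xi)^{-2}\,d\xi=\int_{\fh_0}\vol\{\xi\in\Omega\mid(B+\omega_\xi)(X,\cdot)\in\fh_0^*\}\,dX.
$$
The set in the last integral is either empty or a translate of the group in \eqref{eqTwo}. The function $|X|^{-r}$ is integrable on $\fh_0$, because $r<n$. Hence
$$
\vol(S_T)\le CT^2R^{d-1}\le CT^{2+4/d},
$$
with $C$ independent of $B$. The integral in the lemma is at most $\sum_{k\ge0}p^{-k(s+2)}\vol(S_{p^k})$, which is therefore bounded uniformly in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrmTec}]
Since the exponential is an isometry, $U=\exp(\fu)$ for
$$
\fu=\{X\in\fh_0^t\mid|X_i|\le r_i\text{ for }i\le t,\ \ |X_i-X_{i+1}|\le r_i'\text{ for }i<t\},
$$
and $[H_0^t:U]=[\fh_0^t:\fu]$. The inclusion $\fh_0\subset p^2\cO$ and the identity
$$
[X_i,Y_i]-[X_{i+1},Y_{i+1}]=[X_i-X_{i+1},Y_i]+[X_{i+1},Y_i-Y_{i+1}]
$$
show that $[\fu,\fu]\subset p^2\fu$. So $U$ is uniform with Lie lattice $\fu$; see \cite[Chapter 9]{DDMS}.

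Let $\fu_j\subset\fs^j$ consist of the elements of $\fu$ whose coordinates vanish beyond the $j$-th. Let $Q_j\subset\fh_0$ be the projection of $\fu_j$ to the $j$-th coordinate. Then $\fu_j/\fu_{j-1}=Q_j$ and $[\fh_0^t:\fu]=\prod_j[\fh_0:Q_j]$.

We claim that $Q_j$ is a ball. Let $X\in\fu_j$ with $X_j\neq0$, and let $Y\in\fs$ with $|Y|\le|X_j|$. Let $i\le j$ be minimal such that $|X_k-X_{k+1}|<|X_j|$ for $i\le k<j$. Then $|Y|\le|X_k|$ for $i\le k\le j$. Also $|Y|\le|X_{i-1}-X_i|$ if $i>1$, and $|Y|\le|X_j-X_{j+1}|$ if $j<t$. So the tuple with $Y$ in the positions $i,\dots,j$ and $0$ elsewhere lies in $\fu_j$. This proves the claim.

It follows that $p^{k+1}\fh_0\subset Q_j\subset p^k\fh_0$ for some $k\ge0$. For any alternating form $B$ on $\fs$, \eqref{eqSub} and Lemma \ref{lemVol} now give
$$
\int_{\fs^*}P_{Q_j}(B+\omega_\xi)^{-s-2}\,d\xi\le\int_{\fs^*}P_{\fh_0}\big(p^{2k+2}(B+\omega_\xi)\big)^{-s-2}\,d\xi\le Cp^{2kn}\le C\,[\fh_0:Q_j]^2.
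$$

Put
$$
Z_j=\int_{(\fs^*)^j}P_{\fu_j}(\omega_\xi)^{-s-2}\,d\xi,\qquad Z_0=1.
$$
Fix $\xi_1,\dots,\xi_{j-1}$, and apply Lemma \ref{lemExt} to $\fu_j\to Q_j$ and the form $\omega_{(\xi_1,\dots,\xi_{j-1},0)}$. The resulting form $B_0$ does not depend on $\xi_j$. Integrating first over $\xi_j$, we obtain $Z_j\le C\,[\fh_0:Q_j]^2Z_{j-1}$. Hence $Z_t\le C\,[\fh_0^t:\fu]^2$. Finally, $\fu^*$ has volume $[\fh_0^t:\fu]$, so \eqref{eqKir} gives
\[
\zeta_U(s)=[\fh_0^t:\fu]^{-1}Z_t\le C\,[H_0^t:U].\qedhere
\]
\end{proof}

\end{document}
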